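\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\de}{\,d}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Standing waves in convex traps]{Classification of standing waves for
Gross--Pitaevskii equations with a convex potential}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
All localized standing waves of the one-dimensional cubic Gross--Pitaevskii
equation with a convex confining potential are determined, for both signs of
the interaction. Up to a constant phase there is at most one with a given
chemical potential and number of nodes, and it lies on the branch issuing from
a linear eigenfunction. For the harmonic trap this answers a question of
Alfimov and Zezyulin. The repulsive result extends to all powers, and to radial
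states in higher dimensions for energy-subcritical powers. The attractive
result extends to all powers $p\le5$, and this range is sharp.
\end{abstract}

\maketitle

\section{Introduction}

We study the stationary Gross--Pitaevskii equation
\begin{equation}\label{GP}
-\Delta u+V(x)u+\sigma|u|^{p-1}u=\mu u,\qquad \lim_{|x|\to\infty}u(x)=0,
\end{equation}
on $\R^d$. Here $p>1$, the real number $\mu$ is the chemical potential, and
$\sigma=1$ or $\sigma=-1$ according as the interaction is repulsive or
attractive. The potential $V:\R^d\to\R$ is convex and tends to $+\infty$ at
infinity. The model case $V=|x|^2$, $p=3$ describes the standing waves
$e^{-i\mu t}u(x)$ of a Bose--Einstein condensate in a harmonic trap.

Our main concern is $d=1$, where no symmetry is required of $V$ or $u$. When
$d\ge2$ all functions, including $V$, are understood to be radial, and when
$d\ge3$ we assume that $p<(d+2)/(d-2)$. By a \emph{solution} we mean a real
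$C^2$ function $u\not\equiv0$ satisfying \eqref{GP}. Its \emph{nodes} are its
zeros if $d=1$, and the positive zeros of its radial profile if $d\ge2$. Every
solution has finitely many nodes, and complex solutions are constant multiples
of real ones (see \S\ref{sub:eigen}).

Let $\lambda_0<\lambda_1<\cdots$ be the eigenvalues of $H=-\Delta+V$, and let
$X$ be its form domain. A solution $u$ is \emph{nondegenerate} if
\begin{equation}\label{L}
L=-\Delta+V-\mu+\sigma p|u|^{p-1}
\end{equation}
has trivial kernel in $X$. Its \emph{Morse index} is the number of negative
eigenvalues of $L$. For $d\ge2$ these notions refer to radial functions.

We first state the result for repulsive interactions. In this case the
solutions with nodes are chains of dark solitons on the line, and concentric
dark rings or shells in higher dimensions.

\begin{theorem}\label{thm:A}
Let $\sigma=1$, $d\ge1$ and $n\ge0$. If $\mu\le\lambda_n$ then \eqref{GP} has
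no solution with $n$ nodes. If $\mu>\lambda_n$ it has exactly two,
$\pm u_n(\mu)$, and they are nondegenerate with Morse index $n$. The sign can
be chosen so that $\mu\mapsto u_n(\mu)$ is a $C^1$ curve in $X$, and
$u_n(\mu)\to0$ as $\mu\to\lambda_n$.
\end{theorem}

For attractive interactions we also obtain the monotonicity of the mass along
each branch.

\begin{theorem}\label{thm:B}
Let $\sigma=-1$, $d=1$, $1<p\le5$ and $n\ge0$. If $\mu\ge\lambda_n$ then
\eqref{GP} has no solution with $n$ nodes. If $\mu<\lambda_n$ it has exactly
two, $\pm u_n(\mu)$, and they are nondegenerate with Morse index $n+1$. The
sign can be chosen so that $\mu\mapsto u_n(\mu)$ is a $C^1$ curve in $X$, and
$u_n(\mu)\to0$ as $\mu\to\lambda_n$. Moreover,
\begin{equation}\label{slope}
\frac{d}{d\mu}\int u_n(\mu)^2\de x<0.
\end{equation}
In particular, up to sign there is at most one solution with $n$ nodes and
prescribed mass.
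\end{theorem}

If $d=1$ and $V$ is even, uniqueness forces $u_n$ to have parity $(-1)^n$, so
the symmetry is never broken. The next result shows that the bound $p\le5$
cannot be improved within the class of convex potentials.

\begin{theorem}\label{thm:C}
Let $\sigma=-1$, $d=1$, $V(x)=|x|$ and $p>5$. There are arbitrarily large
negative $\mu$ for which \eqref{GP} has a solution with one node which is not
odd. For these $\mu$ there are at least four solutions with one node.
\end{theorem}

For $V=x^2$ and $p=3$, branches of solutions issuing from the Hermite
functions have long been known \cite{KKMST,KAT}. Such solutions are said to
have a linear counterpart. In multi-well potentials there are also solutions
without one \cite{DP}. Alfimov and Zezyulin \cite{AZ} asked whether all
solutions can be listed, and observed that this was unknown even for the
one-dimensional harmonic trap. In the repulsive case they devised an exhaustive
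numerical search, which found no other solutions for $0\le\mu\le12$. In the
attractive case they conjectured, on numerical evidence, that the Hermite
branches contain all solutions \cite[\S3.1]{AZ}. Theorems \ref{thm:A} and
\ref{thm:B} settle both cases for every $\mu$. Since $\lambda_n=2n+1$, the
complete list consists of one pair $\pm u_n$ for each $n$ with
$\sigma(\mu-2n-1)>0$.

The uniqueness of positive solutions in a trap has been studied extensively,
see for instance Hirose and Ohta \cite{HO}. For repulsive states with a fixed
number of nodes, Pelinovsky \cite{P} gave an asymptotic description in the
Thomas--Fermi limit. Uniqueness results for sign-changing solutions are more
recent. For $\Delta u-u+|u|^{p-1}u=0$, Cohen, Li and Schlag \cite{CLS} treated
the first twenty radial states for $d=p=3$ with computer assistance, and Tang
\cite{Tang} treated all of them for $d\ge3$. The preprint \cite{gen} extends
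Tang's method to other nonlinearities, and \cite{harm} proves uniqueness of
radial states with prescribed nodes for an attractive equation with harmonic
potential. These works concern radial solutions, which are determined by their
value at the origin. They do not exclude nonsymmetric solutions on the line,
and they do not address the repulsive equation \eqref{GP}. To our knowledge,
Theorems \ref{thm:A} and \ref{thm:B} are new already for $V=x^2$ and $p=3$.

We prove that every solution is nondegenerate by cutting the line into
intervals adapted to its nodes and finding the sign of the quadratic form of
$L$ on each piece. Uniqueness then follows by a standard continuation to the
linear problem. The two signs of $\sigma$ require different arguments.

In the repulsive case we divide $u$ by the positive solution with the same
chemical potential, a device due to Lassoued and Mironescu \cite{LM} and used
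in \cite{P}. A weighted derivative of the quotient then provides $n$ negative
directions for $L$. The weight comes from the closest earlier uniqueness
theorem, that of Tanaka \cite{Tanaka} for $f''+a(s)F(f)=0$ on a bounded
interval with $a^{-1/2}$ convex and $F$ sublinear. The underlying use of
$a^{-1/2}f'$ as a comparison function goes back to Korman and Ouyang
\cite{KO}. The new point is that the required convexity is automatic, because
the positive solution is log-concave. Log-concavity results of this kind are
classical \cite{BL,K}, and we include a short proof of the one we need.

In the attractive case we consider variations which preserve the mass of each
nodal interval, and write them as displacements of the density $u^2$, as in
the theory of displacement convexity \cite{McC,CS}. At a solution, the second
variation then becomes a sum of nonnegative terms when $p\le5$ (Theorem
\ref{thm:identity}). Two questions are not decided here: whether the mass is
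monotone along the repulsive branches, and whether uniqueness persists for
$p>5$ in the particular attractive case $V=x^2$.

Section \ref{section:prelim} reduces uniqueness to nondegeneracy. Theorem
\ref{thm:A} is proved in Section \ref{section:A}, and Theorems \ref{thm:B} and
\ref{thm:C} in Section \ref{section:B}. The formula for the second variation
is derived in Section \ref{section:identity}.

\section{Preliminaries}\label{section:prelim}

If $d=1$ we set $I=\R$, $m=1$ and $k=0$. If $d\ge2$ we identify radial
functions with their profiles, write $x$ for the radius, and set
\[
I=(0,\infty),\qquad m(x)=x^{d-1},\qquad k(x)=(d-1)/x.
\]
Equation \eqref{GP} becomes
\begin{equation}\label{ODE}
u''+ku'=Wu,\qquad W=V-\mu+\sigma|u|^{p-1}.
\end{equation}
The potential is locally Lipschitz, and its right derivative $V'$ is
nondecreasing. For $d\ge2$ we also have $V'\ge0$ on $I$. Lebesgue spaces on
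$I$ are taken with respect to $m\de x$, and
\[
\|w\|_X^2=\int_I\big(w'^2+(V-\min V+1)w^2\big)m\de x.
\]
The space $X$ embeds compactly in $L^2$ and $L^{p+1}$, and smooth functions
with compact support in $\R^d$ are dense in it.

\subsection{Solutions as eigenfunctions}\label{sub:eigen}

Let $u$ be a solution. For large $x$ we have $W\ge1$ and
\[
(muu')'=m(u'^2+Wu^2)\ge0.
\]
Since $u\to0$, it follows that $muu'\le0$ for large $x$, and hence that
$m(u'^2+Wu^2)$ is integrable near $+\infty$. The same holds near $-\infty$
when $d=1$. Thus $u\in X$. Conversely, a nonzero weak solution in $X$ is a
solution, by elliptic regularity and the decay of functions in $H^1(\R)$ and
of radial functions in $H^1(\R^d)$. The first argument also applies to complex
solutions. Their real and imaginary parts are $L^2$ eigenfunctions of one
Sturm--Liouville operator, and are therefore proportional.

For $g\in L^{(p+1)/(p-1)}$ let $\lambda_j(g)$, $j\ge0$, be the eigenvalues of
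$H+g$, defined by the min-max principle on $X$. They depend continuously on
$g$, and they increase strictly if $g$ is increased strictly almost
everywhere. If $g$ is bounded and continuous, Sturm's theory shows that they
are simple and that the eigenfunction of $\lambda_j(g)$ has exactly $j$ nodes,
all simple. Hence every solution has finitely many nodes, and
\begin{equation}\label{nodes}
u\text{ has $n$ nodes}\quad\Longleftrightarrow\quad
\mu=\lambda_n(\sigma|u|^{p-1}).
\end{equation}
It follows that the number of nodes is locally constant on the set of
solutions $(\mu,u)\in\R\times X$, and that solutions close to $(\lambda_n,0)$
have $n$ nodes. It also follows that solutions with $n$ nodes can exist only
for $\mu$ in
\[
\Lambda_n=\{\mu\in\R:\sigma(\mu-\lambda_n)>0\}.
\]

The symmetric form of the operator \eqref{L} will be denoted by
\[
Q(w,z)=\int_I\big(w'z'+(V-\mu+\sigma p|u|^{p-1})wz\big)m\de x,
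\qquad Q(w)=Q(w,w).
\]
Equation \eqref{GP} gives
\begin{equation}\label{Lu}
Lu=\sigma(p-1)|u|^{p-1}u.
\end{equation}

\subsection{Continuation to the linear problem}

\begin{proposition}\label{prop:continuation}
Fix $n\ge0$, and suppose that every solution with $n$ nodes, for every $\mu$,
is nondegenerate. Then for each $\mu\in\Lambda_n$ there are exactly two
solutions $\pm u_n(\mu)$ with $n$ nodes. The sign can be chosen so that
$u_n\in C^1(\Lambda_n,X)$, and $u_n(\mu)\to0$ in $X$ as $\mu\to\lambda_n$.
\end{proposition}

\begin{proof}
The map $\mathcal F(\mu,u)=(H-\mu)u+\sigma|u|^{p-1}u$ is $C^1$ from
$\R\times X$ to $X^*$, and its derivative $L$ in $u$ is Fredholm of index
zero. By the implicit function theorem, the zeros of $\mathcal F$ near a
solution with $n$ nodes form a $C^1$ graph over $\mu$. Consequently, two
continuous families of such solutions which agree at one point of an interval
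agree on all of it. Every solution with $n$ nodes thus belongs to a maximal
branch $u(\mu)$, defined on an open interval $\Lambda\subset\Lambda_n$.

We show that the branch is bounded in $X$ on bounded subsets of $\Lambda$. Let
$G=\int|u|^{p+1}m\de x$. Testing \eqref{GP} with $u$ gives
\[
\int\big(u'^2+(V-\mu)u^2\big)m\de x=-\sigma G.
\]
For bounded $\mu$ we have $V-\mu\ge\frac12(V-\min V+1)$ outside a fixed ball.
H\"older's inequality on that ball therefore gives $\|u\|_X^2\le C(1+G)$. Next,
$\dot u=du/d\mu$ satisfies $L\dot u=u$, so by \eqref{Lu}
\[
\frac{dG}{d\mu}=\sigma\frac{p+1}{p-1}\,Q(u,\dot u)
=\sigma\frac{p+1}{p-1}\int u^2m\de x.
\]
Hence $|dG/d\mu|\le C(1+G)$, and the bound follows from Gr\"onwall's
inequality.

Let $\mu_*$ be a finite endpoint of $\Lambda$, and let $\mu_j\to\mu_*$. A
subsequence of $u(\mu_j)$ converges in $L^2\cap L^{p+1}$, and then by the
equation also in $X$. Its limit $u_*$ satisfies $\mathcal F(\mu_*,u_*)=0$ and
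$\mu_*=\lambda_n(\sigma|u_*|^{p-1})$. If $u_*\ne0$, then $u_*$ is a solution
with $n$ nodes, and the local graph through it extends the branch. This
contradicts maximality. So $u_*=0$ and $\mu_*=\lambda_n$. We conclude that
$\Lambda=\Lambda_n$ and that $u(\mu)\to0$ as $\mu\to\lambda_n$.

It remains to count the branches. Let $e_n$ be a normalized eigenfunction of
$H$ with eigenvalue $\lambda_n$. The theorem on bifurcation from a simple
eigenvalue \cite[Theorem 1.7]{CR} applies, since $\mathcal F_{\mu u}$ is
continuous and $e_n$ is not in the range of $H-\lambda_n$. It shows that the
zeros of $\mathcal F$ with $u\neq0$ near $(\lambda_n,0)$ are exactly the
points with $s\ne0$ on a continuous curve $(\mu(s),u(s))$, $|s|<\delta$, where
$s=(u(s),e_n)_{L^2}$. These solutions have $n$ nodes, so a branch exists.
Since $\mathcal F$ is odd in $u$, we have $\mu(-s)=\mu(s)$ and $u(-s)=-u(s)$
for small $s$. By nondegeneracy, the continuous function $\mu(s)$ is locally
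injective for $s>0$, and hence strictly monotone there. Thus there is at most
one pair $\pm u$ of small solutions for each $\mu$ near $\lambda_n$. Any two
maximal branches therefore agree up to sign near $\lambda_n$, and so on all of
$\Lambda_n$.
\end{proof}

\section{Standing waves for a repulsive interaction}\label{section:A}

In this section $\sigma=1$. If $u$ is a solution with $n$ nodes, then
\eqref{nodes} and strict monotonicity give
\begin{equation}\label{upper}
\lambda_n(p|u|^{p-1})>\lambda_n(|u|^{p-1})=\mu.
\end{equation}
So $L$ has at most $n$ eigenvalues $\le0$, and our task is to show that it has
$n$ negative ones. For $n=0$ there is nothing to show. Proposition
\ref{prop:continuation} therefore provides a positive solution $v$ for every
$\mu>\lambda_0$. We write
\[
\varphi=v'/v.
\]

\subsection{The positive solution}

The following observation will be used twice.

\begin{lemma}\label{lemma:sign}
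Let $y$ be locally absolutely continuous on $I$, with $\liminf y\le0$ at both
ends of $I$. Suppose that $y'=ah$ almost everywhere, where $a>0$ and $h$ is
nondecreasing on each component of $\{y>0\}$. Then $y\le0$.
\end{lemma}

\begin{proof}
Let $x_0$ lie in a component $(\alpha,\beta)$ of $\{y>0\}$. If $h(x_0)\ge0$
then $y\ge y(x_0)$ on $[x_0,\beta)$, and if $h(x_0)<0$ then $y\ge y(x_0)$ on
$(\alpha,x_0]$. Both are impossible, since $\liminf y\le0$ at $\alpha$ and at
$\beta$.
\end{proof}

\begin{lemma}\label{lemma:logconcave}
We have $\varphi'\le0$ on $I$. If $d=1$, then $\varphi$ has at most one zero.
\end{lemma}

\begin{proof}
In this proof $W=V-\mu+v^{p-1}$. If $d\ge2$, we first apply Lemma
\ref{lemma:sign} to $y=mv'$. Here $y'=mvW$, and $W$ is nondecreasing on any
interval where $v'>0$. Moreover $y\to0$ at the origin and $y\le0$ for large
$x$. Hence $\varphi\le0$ when $d\ge2$.

For any $d$, equation \eqref{ODE} reads
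\begin{equation}\label{riccati}
\varphi'+\varphi^2+k\varphi=V-\mu+v^{p-1}.
\end{equation}
Thus $\varphi'$ is locally Lipschitz, and differentiation gives
\[
(mv^2\varphi')'=mv^2h,\qquad
h=V'+(p-1)v^{p-1}\varphi+(d-1)\varphi/x^2,
\]
where the last term is absent if $d=1$. On an interval where $\varphi'>0$,
each term of $h$ is nondecreasing. For $V'$ this is convexity, and for the
other two it follows from
\[
(v^{p-1}\varphi)'=v^{p-1}\big((p-1)\varphi^2+\varphi'\big),\qquad
(\varphi/x^2)'=\varphi'/x^2-2\varphi/x^3.
\]
The function $mv^2\varphi'=m(Wv^2-v'^2-kvv')$ is integrable near infinity,
since $v\in X$. If $d\ge2$, it tends to zero at the origin. Lemma
\ref{lemma:sign} now gives $\varphi'\le0$.

Let $d=1$ and $K=(\mu-\min V)^{1/(p-1)}$. At a maximum point of $v$ we have
$W\le0$, so $v\le K$ everywhere. Furthermore,
\[
(K-v)''=-Wv\le(K^{p-1}-v^{p-1})v\le pK^{p-1}(K-v),
\]
and the strong maximum principle gives $v<K$. If the monotone function
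$\varphi$ had two zeros, then $v$ would be constant and $W=0$ between them.
So $V$ would be constant there, and equal to $\min V$ by convexity. This
would force $v=K$, a contradiction.
\end{proof}

\subsection{A comparison function}

Let $u$ be a solution with $n\ge1$ nodes. Then $\mu>\lambda_n>\lambda_0$, so
there is a positive solution $v$ with the same $\mu$. Set
\begin{equation}\label{w}
f=u/v,\qquad w=v^{(3-p)/2}f'.
\end{equation}
Equation \eqref{ODE} for $u$ and $v$ gives
\begin{equation}\label{feq}
f''+(2\varphi+k)f'=v^{p-1}\big(|f|^{p-1}f-f\big).
\end{equation}
In particular $f\in C^3(I)$. If $d\ge2$, then $w\in C^1([0,\infty))$ and
$w(0)=0$.

\begin{lemma}\label{lemma:decay}
We have $|f|\le1$ and $w\in L^2$.
\end{lemma}

\begin{proof}
The Wronskian $y=m(u'v-uv')=mv^2f'$ satisfies
\[
y'=muv\big(|u|^{p-1}-v^{p-1}\big).
\]
Both $y$ and $y'$ are integrable, so $y\to0$ at infinity. If $d\ge2$, then
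also $y\to0$ at the origin. On a component of $\{f>1\}$, the function $y$
would be strictly increasing, with a limit $\ge0$ at the left endpoint and a
limit $\le0$ at the right endpoint. Hence $f\le1$, and in the same way
$-f\le1$.

It follows that $|y'|\le mv^{p+1}$. Since $\varphi$ is nonincreasing and
$v\to0$, there is a $\delta>0$ such that $k+(p+1)\varphi\le-\delta$ for large
$x$. For such $x$,
\[
|y(x)|\le\int_x^\infty mv^{p+1}\de t\le\delta^{-1}m(x)v(x)^{p+1}.
\]
Thus $|f'|\le Cv^{p-1}$ and $|w|\le Cv^{(p+1)/2}\le C'v$. The same argument
applies near $-\infty$ when $d=1$.
\end{proof}

\begin{proposition}\label{prop:comparison}
The function $w$ in \eqref{w} satisfies $Lw=-cw$ on $I$, where
\begin{equation}\label{c}
c=-\frac{p+3}{2}\varphi'+\frac{(p-1)(p+3)}{4}\varphi^2
+\frac{p-1}{2}k\varphi-k'.
\end{equation}
Moreover, $c>0$ except possibly at one point.
\end{proposition}

\begin{proof}
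Let $g=f'$ and $\beta=(3-p)/2$. We differentiate \eqref{feq}, and use
\eqref{feq} once more in the term where the derivative falls on $v^{p-1}$.
This gives
\[
g''+(2\beta\varphi+k)g'
=\big(p|u|^{p-1}-v^{p-1}+(p-1)\varphi(2\varphi+k)-2\varphi'-k'\big)g.
\]
Since $w=v^\beta g$, we also have
\[
w''+kw'=v^\beta\big(g''+(2\beta\varphi+k)g'
+(\beta\varphi'+\beta^2\varphi^2+\beta k\varphi)g\big).
\]
Eliminating $V-\mu$ by means of \eqref{riccati}, we obtain
\[
Lw=\big((3-\beta)\varphi'-(2p-3+\beta^2)\varphi^2
-(p-2+\beta)k\varphi+k'\big)w,
\]
which is the stated identity.

The first term in \eqref{c} is nonnegative by Lemma \ref{lemma:logconcave}.
If $d=1$, the same lemma shows that the second term vanishes at no more than
one point, and the other two are absent. If $d\ge2$, the last three terms are
\[
\frac{(p-1)(p+3)}{4}\varphi^2+\frac{(p-1)(d-1)}{2}\,\frac{\varphi}{x}
+\frac{d-1}{x^2}.
\]
This quadratic form in $(\varphi,1/x)$ is positive definite when
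$(p-1)(d-1)<4(p+3)$. That inequality is clear for $d=2$. For $d\ge3$ it
follows from $(p-1)(d-1)<4(d-1)/(d-2)\le8$.
\end{proof}

\begin{proof}[End of Proof of Theorem \ref{thm:A}]
Between each pair of consecutive nodes of $u$, choose a zero of $f'$. These
$n-1$ points divide $I$ into intervals $J_1,\dots,J_n$. Each $J_j$ contains a
node, at which $w\ne0$, and $w$ vanishes at the finite endpoints of $J_j$.

Let $\chi_R$ be a cutoff function with $\chi_R=1$ for $|x|\le R$, $\chi_R=0$
for $|x|\ge2R$ and $|\chi_R'|\le1/R$. The functions
$w_j=\chi_Rw\mathbf 1_{J_j}$ belong to $X$. Integration by parts and
Proposition \ref{prop:comparison} give
\[
Q(w_j)=\int_{J_j}\big(\chi_R'^2-c\chi_R^2\big)w^2m\de x.
\]
The contribution of $\chi_R'^2$ tends to zero as $R\to\infty$ by Lemma
\ref{lemma:decay}. Hence $Q(w_j)<0$ for all $j$ when $R$ is large. The $w_j$
live on disjoint intervals, so $Q$ is negative definite on their span, which
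has dimension $n$.

In view of \eqref{upper}, $L$ has exactly $n$ negative eigenvalues and trivial
kernel. This holds for every solution with $n$ nodes, so Proposition
\ref{prop:continuation} completes the proof.
\end{proof}

\section{Standing waves for an attractive interaction}\label{section:B}

From now on $\sigma=-1$ and $d=1$. Let $u$ be a solution with nodes
$z_1<\dots<z_n$. We put $z_0=-\infty$ and $z_{n+1}=+\infty$, and denote the
nodal intervals by $I_j=(z_j,z_{j+1})$, $0\le j\le n$.

\subsection{Variations preserving the nodal masses}

Introduce the local energy
\begin{equation}\label{P}
P=u'^2-(V-\mu)u^2+\frac{2}{p+1}|u|^{p+1}.
\end{equation}

\begin{lemma}\label{lemma:P}
$P>0$ on $\R$.
\end{lemma}

\begin{proof}
The function $P$ is integrable and locally Lipschitz, and $P'=-V'u^2$. Let
$x_0$ be a minimum point of $V$. Then $P$ is nondecreasing to the left of
$x_0$ and nonincreasing to the right of it, and the monotonicity is strict for
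large $|x|$. Being integrable, $P$ tends to zero at $\pm\infty$, and the claim
follows.
\end{proof}

We decompose $X=Z\oplus Y$, where
\[
Z=\operatorname{span}\{u\mathbf 1_{I_j}:0\le j\le n\},\qquad
Y=\Big\{w\in X:\int_{I_j}uw\de x=0\text{ for }0\le j\le n\Big\}.
\]
By \eqref{Lu},
\[
Q(u\mathbf 1_{I_j})=Q(u,u\mathbf 1_{I_j})=-(p-1)\int_{I_j}|u|^{p+1}\de x,
\]
so $Q$ is negative definite on $Z$. To each $w\in Y$ we associate the
displacement
\begin{equation}\label{xi}
\xi(x)=\frac{2}{u(x)^2}\int_{z_j}^xuw\de t,\qquad x\in I_j.
\end{equation}
It satisfies $(\xi u^2)'=2uw$, that is,
\begin{equation}\label{wxi}
w=\xi u'+\tfrac12\xi'u.
\end{equation}

\begin{theorem}\label{thm:identity}
For $w\in Y\cap C_c^\infty(\R)$ we have
\begin{multline*}
Q(w)=\sum_{j=0}^n\int_{I_j}\bigg(\frac14u^2\xi''^2
+\Big(\frac32P+\frac{(p-1)(5-p)}{4(p+1)}|u|^{p+1}\Big)\xi'^2\bigg)\de x\\
+\frac12\sum_{j=0}^n\int_{I_j}u^2\xi^2\de V',
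\end{multline*}
where $dV'$ is the nonnegative measure $V''$.
\end{theorem}

The computation is carried out in Section \ref{section:identity}. We first
draw the consequences.

\subsection{The Morse index}

\begin{proposition}\label{prop:positive}
Let $1<p\le5$ and $w\in Y$. Then $Q(w)\ge0$, and $Q(w)=0$ only if $w$ is a
constant multiple of $u'$.
\end{proposition}

\begin{proof}
Since $Y$ is a closed subspace of finite codimension, $Y\cap C_c^\infty(\R)$
is dense in $Y$. Choose $w_i$ in this set with $w_i\to w$ in $X$. By
\eqref{xi} and \eqref{wxi}, the corresponding displacements converge to $\xi$
in $C^1(K)$ for every compact $K\subset\bigcup_jI_j$. All terms in Theorem
\ref{thm:identity} are nonnegative, by Lemma \ref{lemma:P} and since $p\le5$.
Passing to the limit, we get
\[
Q(w)\ge\frac32\int_KP\xi'^2\de x\ge0.
\]
If $Q(w)=0$, then $\xi$ is equal to a constant $t_j$ on $I_j$, so $w=t_ju'$
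there. As $w$ is continuous and $u'(z_j)\ne0$, all the $t_j$ coincide.
\end{proof}

\begin{proof}[End of Proof of Theorem \ref{thm:B}]
The form $Q$ is negative definite on $Z$ and nonnegative on the complement
$Y$. Hence $u$ has Morse index $\dim Z=n+1$.

Suppose that $w\in X$ satisfies $Lw=bu$ for a constant $b$, and write $w=z+y$
with $z\in Z$ and $y\in Y$. Since $\int uy\de x=0$,
\[
b\int uw\de x=b\int u(z-y)\de x=Q(z+y,z-y)=Q(z)-Q(y)\le0.
\]
If equality holds, then $z=0$ and $Q(y)=0$, so $w=tu'$ by Proposition
\ref{prop:positive}. Differentiation of \eqref{GP} gives $Lu'=-V'u$ in the
sense of distributions, and therefore $-tV'=b$ almost everywhere. But $V'$
takes both signs, so $t=0$. We have proved that
\begin{equation}\label{strict}
Lw=bu,\quad w\ne0\qquad\Longrightarrow\qquad b\int uw\de x<0.
\end{equation}

The case $b=0$ of \eqref{strict} shows that $u$ is nondegenerate, so
Proposition \ref{prop:continuation} applies. The case $b=1$, $w=du_n/d\mu$
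gives \eqref{slope}.
\end{proof}

\subsection{Symmetry breaking above the quintic power}

Here $V=|x|$ and $p>5$, and we write $\nu=-\mu>0$. We shall use Nehari's
method of gluing least energy solutions \cite{N}. Let
\[
S(w)=\int\Big(\frac12w'^2+\frac12(|x|+\nu)w^2-\frac{|w|^{p+1}}{p+1}\Big)\de x,
\]
and for $w\in X\setminus\{0\}$ set
\begin{equation}\label{M}
M(w)=\max_{s>0}S(sw)=\frac{p-1}{2(p+1)}
\bigg(\frac{\int(w'^2+(|x|+\nu)w^2)\de x}{\|w\|_{p+1}^2}\bigg)^{\frac{p+1}{p-1}}.
\end{equation}
For an open half-line $J$, let $e(J,\nu)$ be the infimum of $M(w)$ over the
functions vanishing outside $J$. By compactness, it is attained by a function
which is positive and solves the equation on $J$. Put
\[
E(a,\nu)=e((-\infty,a),\nu)+e((a,\infty),\nu).
\]

\begin{lemma}\label{lemma:nehari}
The function $E(\cdot,\nu)$ attains its minimum. If $a$ is a minimum point,
then \eqref{GP} has a solution whose only node is $a$.
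\end{lemma}

\begin{proof}
Take a minimizing sequence $a_i$, and normalize the minimizers on the two
half-lines in $L^{p+1}$. They are bounded in $X$, so along a subsequence they
converge in $L^{p+1}$ to nonzero limits. Hence this subsequence of $a_i$ is
bounded, and any of its limit points is a minimum point.

Let $a$ be a minimum point, let $u_-$ and $u_+$ be the minimizing positive
solutions to the left and to the right of $a$, and put $u=u_+-u_-$. Choose
$\eta\in C_c^\infty(\R)$ with $\eta(a)=1$, and let $\phi_t(x)=x+t\eta(x)$. The
function
\[
\Phi(t)=M(u_-\circ\phi_t)+M(u_+\circ\phi_t)
\]
has a minimum at $t=0$. The maximum in \eqref{M} is attained at $s=1$ for
$w=u_\pm$, so
\[
0=\Phi'(0)=\frac{d}{dt}S(u\circ\phi_t)\Big|_{t=0}
=\int_{x\ne a}\Big(\frac12u'^2\eta'+u''u'\eta\Big)\de x
=\frac{u'(a-)^2-u'(a+)^2}{2}.
\]
Both one-sided derivatives are positive. Hence $u$ is $C^1$ at $a$, and it is
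a solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Suppose that every solution with one node is odd whenever $\nu>\nu_0>0$. Let
$b(\nu)=e((0,\infty),\nu)$. Lemma \ref{lemma:nehari} gives
\begin{equation}\label{Emin}
E(a,\nu)\ge E(0,\nu)=2b(\nu),\qquad a\in\R,\ \nu>\nu_0.
\end{equation}
The function $b$ is strictly increasing. It is also continuous, since
$b^{(p-1)/(p+1)}$ is concave by \eqref{M}.

Fix $\nu>\nu_0$, and let $a>0$ be small. By translation,
$e((a,\infty),\nu)=b(\nu+a)$. By reflection,
$e((-\infty,a),\nu)=e((-a,\infty),\nu)$. We estimate the latter with the test
function $w(x+a)$, where $w$ is a minimizer for $b(\nu-a)$ with
$\|w\|_{p+1}=1$. The potentials $|x|+\nu$ and $(x+a)+(\nu-a)$ differ only for
$x<0$, and
\[
\int_{-a}^02|x|\,w(x+a)^2\de x\le2a\int_0^at\,\|w'\|_2^2\de t
=a^3\|w'\|_2^2=O(a^3).
\]
Hence $e((-\infty,a),\nu)\le b(\nu-a)+O(a^3)$, and \eqref{Emin} yields
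\[
\liminf_{a\to0}\frac{b(\nu+a)+b(\nu-a)-2b(\nu)}{a^2}\ge0,\qquad\nu>\nu_0.
\]
A continuous function with this property is convex. Indeed, for every
$\varepsilon>0$, the function $b+\varepsilon\nu^2$ minus an affine function
can have no local maximum. Being convex and strictly increasing, $b$ grows at
least linearly.

On the other hand, take a nonzero $\eta\in C_c^\infty((0,\infty))$ and insert
$\eta(\sqrt\nu\,x)$ in \eqref{M}. This gives
\[
b(\nu)\le C\nu^{(p+3)/(2(p-1))},\qquad\nu\ge1.
\]
The exponent is less than one when $p>5$, and we have a contradiction.

Finally, a solution with one node cannot be even. If it is not odd, then
$\pm u(x)$ and $\pm u(-x)$ are four distinct solutions.
\end{proof}

\section{The second variation on a nodal interval}\label{section:identity}

It remains to prove Theorem \ref{thm:identity}. Fix $w\in Y\cap C_c^\infty(\R)$
and a nodal interval $I_j$, and let $\xi\in C^2(I_j)$ be given by \eqref{xi}.
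We begin with the behavior of $\xi$ at the endpoints.

\begin{lemma}\label{lemma:endpoints}
The function $\xi$ vanishes near an infinite endpoint of $I_j$, and it is
$C^1$ up to a finite endpoint.
\end{lemma}

\begin{proof}
Since $\int_{I_j}uw\de x=0$, either endpoint $z$ of $I_j$ can be used as the
lower limit in \eqref{xi}. If $z$ is infinite, the claim follows because $w$
has compact support. If $z$ is finite, then $u(x)=(x-z)a(x)$ with $a\in C^1$
and $a(z)\ne0$. Therefore
\[
\xi(x)=\frac{2}{a(x)^2}\int_0^1t\,(aw)\big(z+t(x-z)\big)\de t,
\]
which is $C^1$ up to $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:identity}]
Write $g=-(p-1)|u|^{p-1}$. Then $L=-d^2/dx^2+W+g$, and almost everywhere on
$I_j$ we have
\begin{equation}\label{rules}
u''=Wu,\qquad uW'=uV'+gu'.
\end{equation}
By \eqref{wxi},
\[
w'=\xi Wu+\tfrac32\xi'u'+\tfrac12\xi''u.
\]
In particular, $u\xi''$ is bounded on $I_j$ by Lemma \ref{lemma:endpoints}.
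The integrand $A=w'^2+(W+g)w^2$ of $Q(w)$ is
\begin{align*}
A={}&\xi^2\big(W^2u^2+Wu'^2+gu'^2\big)+\xi\xi'(4W+g)uu'+\xi\xi''Wu^2\\
&+\tfrac32\xi'\xi''uu'+\xi'^2\big(\tfrac94u'^2+\tfrac14(W+g)u^2\big)
+\tfrac14\xi''^2u^2.
\end{align*}
Introduce the function
\[
B=\xi^2Wuu'+\xi\xi'Wu^2+\tfrac34\xi'^2uu',
\]
which is locally Lipschitz on $I_j$. Using \eqref{rules}, we find
\begin{align*}
(\xi^2Wuu')'&=2\xi\xi'Wuu'+\xi^2\big(V'uu'+gu'^2+Wu'^2+W^2u^2\big),\\
(\xi\xi'Wu^2)'&=(\xi'^2+\xi\xi'')Wu^2+\xi\xi'\big(V'u^2+guu'+2Wuu'\big),\\
(\tfrac34\xi'^2uu')'&=\tfrac32\xi'\xi''uu'+\tfrac34\xi'^2\big(u'^2+Wu^2\big).
\end{align*}
Subtraction gives
\begin{equation}\label{pointwise}
A-B'=\tfrac14u^2\xi''^2
+\big(\tfrac32(u'^2-Wu^2)+\tfrac14gu^2\big)\xi'^2-\tfrac12V'(\xi^2u^2)'.
\end{equation}
By \eqref{P} we have $u'^2-Wu^2=P+\frac{p-1}{p+1}|u|^{p+1}$. The coefficient
of $\xi'^2$ in \eqref{pointwise} is therefore
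\[
\frac32P+(p-1)\Big(\frac{3}{2(p+1)}-\frac14\Big)|u|^{p+1}
=\frac32P+\frac{(p-1)(5-p)}{4(p+1)}|u|^{p+1}.
\]

We now integrate \eqref{pointwise} over $I_j$. By Lemma
\ref{lemma:endpoints}, both $B$ and $V'\xi^2u^2$ tend to zero at the
endpoints. So $B'$ contributes nothing, and integration by parts turns the
last term into $\frac12\int_{I_j}u^2\xi^2\de V'$. Summation over $j$ gives the
theorem.
\end{proof}

\end{document}
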